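\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\prob{\mathbf P}
\def\esp{\mathbf E}
\def\kall{\bar\kappa_{\textup{all}}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Thresholds for Matching Map Recovery\\ with Outliers and Unknown Noise Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two sets of $n\le m$ vectors in $\mathbb R^d$ are observed in Gaussian noise. They share an unknown number of elements, and the noise levels are unknown as well. We study the smallest signal-to-noise ratio at which the matching map can be recovered with probability $1-\alpha$. For all $n,m,d$ and all $\alpha\le1/8$, we show that it is of order $(d\log(m/\alpha))^{1/4}+(\log m)^{1/2}+\alpha^{-1/d}(\log(1/\alpha))^{1/2}$. The rate was known only in high dimension; the last term is a cost of not knowing the noise level. We then find the sharp constant as $m\to\infty$, except when $d$, $\log n$ and $\log m$ all have the same order, where we determine it within a factor $1.21$. For $n=m$, the threshold is $2(d\log n)^{1/4}$ if $d\gg\log n$ and $(8\log n)^{1/2}$ if $d\ll\log n$. These thresholds can be approached in polynomial time. The least sum of squares estimator does not reach them, even when it is given the number of inliers.
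\end{abstract}

\section{INTRODUCTION}

When two collections of descriptors are compared, one seldom knows how many of them have a counterpart or how noisy they are. The two unknowns interact, because a large distance between two descriptors can be blamed either on the noise or on the absence of a match. This paper determines how far apart distinct descriptors must be for the ambiguity to disappear.

We work in the model of \citet{MGHD}. For $m\ge n\ge2$, the observations are
\[
X_i=\theta_i+\sigma\xi_i,\quad i\in[n],\qquad Y_j=\mu_j+\sigma'\xi'_j,\quad j\in[m],
\]
where the features $\theta_i,\mu_j\in\mathbb R^d$ are deterministic, $\sigma,\sigma'>0$, and the $\xi_i,\xi_j'$ are independent $\mathcal N(0,\mathbf I_d)$ vectors. An injective map $\pi^*$, defined on a set of $k^*\ge1$ \emph{inliers} $i\in[n]$, satisfies $\theta_i=\mu_{\pi^*(i)}$. We identify $\pi^*$ with its graph in $[n]\times[m]$. Its elements are the \emph{true pairs}, and all other pairs are \emph{false}. We call $i$ a row and $j$ a column. The signal-to-noise ratio is
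\[
\kall=\min_{(i,j)\notin\pi^*}\|\theta_i-\mu_j\|/\sigma_0,\qquad \sigma_0^2=\sigma^2+\sigma'^2 .
\]
The \emph{minimax separation distance} $\kappa^*=\kappa^*(n,m,d,\alpha)$ is the infimum of those $\kappa$ for which some estimator, possibly randomized, satisfies $\prob(\hat\pi\ne\pi^*)\le\alpha$ for all $(\theta,\mu,\sigma,\sigma',\pi^*)$ with $\kall\ge\kappa$. In particular, the estimator knows none of $k^*,\sigma,\sigma'$.

The main theorem of \citet{MGHD} asserts that
\begin{equation}\label{eq:old}
\kappa^*\le 5\Big\{\big(d\log\tfrac{4nm}{\alpha}\big)^{1/4}\vee\big(8\log\tfrac{4nm}{\alpha}\big)^{1/2}\Big\}.
\end{equation}
It is stated for every $d$, and its proof assumes $d\ge800\log(2n/\sqrt\alpha)$ after a reduction to $n=m$. The estimator is selected among the least sum of squares maps $\hat\pi_k^{\rm LSS}$, which minimize $\sum_{(i,j)\in\pi}\|X_i-Y_j\|^2$ over matchings $\pi$ of size $k$. Our contributions are as follows.
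\begin{itemize}
\item We find the order of $\kappa^*$ for all $n,m,d$ and $\alpha\le1/8$ (Theorem~\ref{thm:rate}). The rate in \eqref{eq:old} remains attainable whenever $d\ge\log(1/\alpha)$, however large the sets are. For fixed $n,m,d$ and small $\alpha$, no estimator attains it, so \eqref{eq:old} is false without a restriction on the dimension.
\item We find the sharp constant in high and in low dimension (Theorem~\ref{thm:sharp}). For $n=m$ and $d\gg\log n$, the bound \eqref{eq:old} is about $5.95\,(d\log n)^{1/4}$, whereas $\kappa^*\sim2\,(d\log n)^{1/4}$.
\item We show that no choice of $k$ lets $\hat\pi^{\rm LSS}_k$ reach these constants. We also show that, in high dimension, outliers increase the threshold by a factor of at least $\sqrt2$ (Proposition~\ref{prop:lss}).
\end{itemize}

\section{RELATED WORK}

The rate $(d\log n)^{1/4}\vee(\log n)^{1/2}$ is due to \citet{CD} in the absence of outliers. \citet{GMD} allowed outliers in one set, and asked in their Remark~3 for sharp constants in that setting. Later work gives rates, up to constant factors, for more than two sets \citep{EGV} and for sets related by an unknown scaling and translation \citep{GKM}. Sharp thresholds are known when the features are i.i.d.\ Gaussian and there are no outliers \citep{KNW,WWXY,WYFM}. We know of no earlier sharp constant for worst-case features.

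Several of our tools have precedents. The sequential rule of Theorem~\ref{thm:rate} follows \citet{MGHD} in comparing each new distance with those already accepted. It is also close to the forward search \citep{Hadi}, and its statistic is that of \citet{Cochran}. Thresholds that are sums of two square roots of logarithms are familiar in variable selection \citep{BNST}. Lemma~\ref{lem:bayes} uses a Bayes argument with a monotone likelihood ratio, as \citet{BMNT} do for group sparsity. Correcting a matching score for local crowding is a known heuristic \citep{Conneau}. Recentring a dense cluster so that its points become nearly orthogonal is an idea from nearest neighbor search \citep{AR}.

\section{MAIN THEORETICAL RESULTS}

Put $D_{ij}=\|X_i-Y_j\|^2$, and let $D_{(1)}\le D_{(2)}\le\dots$ be these $nm$ numbers in increasing order. With independent chi-square variables, define $t_k$ by
\[
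\prob(\chi^2_d>t_k\chi^2_{kd})=\alpha_k,\qquad \alpha_k=\frac{\alpha}{4k(k+1)^2}.
\]
Our first estimator $\hat\pi^{\rm seq}$ has two steps.
\begin{enumerate}
\item Let $\hat k$ be the smallest $k\in[n-1]$ such that $D_{(k+1)}>t_k(D_{(1)}+\dots+D_{(k)})$. If there is none, let $\hat k=n$.
\item Output the $\hat k$ pairs with the smallest $D_{ij}$.
\end{enumerate}
Here and below, an output that is not a matching simply counts as an error.

\begin{theorem}[Minimax rate]\label{thm:rate}
There are universal constants $c,C>0$ with the following property. Let $m\ge n\ge2$, $d\ge1$, $\alpha\in(0,1/8]$ and
\[
\psi=\big(d\log(m/\alpha)\big)^{1/4}+(\log m)^{1/2}+\alpha^{-1/d}\big(\log(1/\alpha)\big)^{1/2}.
\]
Then $c\psi\le\kappa^*\le C\psi$. More precisely, $\prob(\hat\pi^{\rm seq}=\pi^*)\ge1-\alpha$ whenever $\kall\ge C\psi$.
\end{theorem}

Throughout, $\xi\sim\mathcal N(0,\mathbf I_d)$ and $e_1$ is the first basis vector. Define $\rho_n>0$ and $\kappa_0\ge0$ by
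\begin{equation}\label{eq:k0}
\prob(\|\xi\|>\rho_n)=1/n,\qquad \prob(\|\xi+\kappa_0e_1\|\le\rho_n)=1/m,
\end{equation}
and set
\[
L=\log m,\qquad \nu=\frac{\log n}{\log m},\qquad \Lambda=\frac{\sqrt\nu+\sqrt{1+\nu}}{\sqrt\nu+1}\le\frac{1+\sqrt2}{2}.
\]

\begin{theorem}[Sharp constants]\label{thm:sharp}
Fix $\alpha\in(0,1/8]$ and let $m\to\infty$, with $n\in[2,m]$ and $d\ge1$ depending arbitrarily on $m$.
\begin{itemize}
\item[(a)] If $d/\log m\to\infty$, then $(\kappa^*)^2\sim\kappa_0^2\sim2\sqrt d\,\big(\sqrt{\log n}+\sqrt{\log m}\big)$.
\item[(b)] If $d/\log m\to0$, then $\kappa^*\sim\kappa_0\sim\sqrt{2\log n}+\sqrt{2\log m}$.
\item[(c)] In all cases, $\kappa_0\le\kappa^*\le(\Lambda+o(1))\kappa_0$. In particular, $\kappa^*\sim\kappa_0$ if $\log n=o(\log m)$.
\end{itemize}
In (a) and (b), for each fixed $\eps>0$, a polynomial-time estimator has error probability tending to zero uniformly over $\{\kall\ge(1+\eps)\kappa_0\}$.
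\end{theorem}

If $\log n\sim\log m$, the lower bounds in (a) and (b) hold for any given noise levels, even known ones (see Lemma~\ref{lem:bayes}). In that case, adaptation to the noise costs nothing in the constant. For $n=m$, the thresholds are $(\kappa^*)^2\sim4\sqrt{d\log n}$ in (a) and $\kappa^*\sim2\sqrt{2\log n}$ in (b). The next result, proved in Appendix~\ref{app:lss}, compares them with least squares.

\begin{proposition}\label{prop:lss}
Let $n=m\to\infty$ and fix $\eps\in(0,1)$.
\begin{itemize}
\item[(i)] Suppose that either $d/\log n\to\infty$ and $\kappa^2=(2+2\sqrt2-\eps)\sqrt{d\log n}$, or $d/\log n\to0$ and $\kappa=(2+\sqrt2-\eps)\sqrt{\log n}$. There are parameters with $\kall=\kappa$ such that, with probability tending to one, $\pi^*$ differs from every $\hat\pi_k^{\rm LSS}$ and from every set $\{(i,j):D_{ij}\le t\}$.
\item[(ii)] If $d/\log n\to\infty$, $k^*=n$ and $\kall^2\ge(2+\eps)\sqrt{d\log n}$, then $\prob(\hat\pi_n^{\rm LSS}=\pi^*)\to1$.
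\end{itemize}
\end{proposition}

The reason behind (i) is that a single threshold has to separate up to $n$ true pairs from about $nm$ false ones, whereas \eqref{eq:k0} pays for only $m$ false pairs. Our estimators remove the extra factor $n$ by lowering the threshold for rows that have many nearby columns. In low dimension this is safe, because few inliers can share those columns. In high dimension many inliers can share them. We will see that all but a bounded number of these inliers are then far from the centre of the columns, so that an inner product recognizes them.

\section{INTERMEDIATE RESULTS AND PROOFS OF THEOREMS \ref{thm:rate} AND \ref{thm:sharp}}\label{sec:proofs}

We prove the upper bounds first and the lower bounds in Section~\ref{sec:lower}. The lemmas are proved in Appendix~\ref{app:lemmas}. We use the following bounds \citep[Lemma~8.1]{Birge}: for $W=\|\xi+v\|^2$ and $x>0$,
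\begin{equation}\label{eq:chi}
\prob\big(W-\esp W\ge2\sqrt{(d+2\|v\|^2)x}+2x\big)\le e^{-x},\qquad
\prob\big(W-\esp W\le-2\sqrt{(d+2\|v\|^2)x}\big)\le e^{-x}.
\end{equation}
We also use the Chernoff bound $\prob(\chi^2_N\le zN)\le(ez)^{N/2}$.

\subsection{Recovery in Any Dimension by Sequential Testing}

The first lemma controls early stopping, with a bound that is free of the number of inliers.

\begin{lemma}\label{lem:order}
Let $V_{(1)}\le\dots\le V_{(k)}$ be the order statistics of $k$ independent $\chi^2_d$ variables. For $1\le l<k$ and $t>0$,
\[
\prob\big(V_{(l+1)}>t(V_{(1)}+\dots+V_{(l)})\big)\le(l+1)\,\prob(\chi^2_d>t\chi^2_{ld}).
\]
\end{lemma}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:rate}]
By scale invariance, take $\sigma_0=1$. Write $k=k^*$, and let $V_1,\dots,V_k$ be the values of $D_{ij}$ on the true pairs. They are independent $\chi^2_d$ variables. Put
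\[
a=\log(1/\alpha),\qquad x=\log(2/\alpha_k),\qquad y=x/(kd),\qquad B=d+2\sqrt{dx}+2x.
\]
Then $x\le a+4k$ and $x\le C\log(m/\alpha)$, so $B\le d+C\psi^2$. With $x'=\log(2m^2/\alpha)$, consider the events
\begin{itemize}
\item[] $E_1$: $V_{(l+1)}\le t_l(V_{(1)}+\dots+V_{(l)})$ for all $1\le l<k$;
\item[] $E_2$: $\max_lV_l\le B$ and $\sum_lV_l\le kd(1+2\sqrt y+2y)$;
\item[] $E_3$: $D_{ij}\ge d+\kall^2/2-2\sqrt{dx'}-4x'$ for all false pairs.
\end{itemize}
By Lemma~\ref{lem:order}, $E_1$ fails with probability at most $\sum_l(l+1)\alpha_l\le\alpha/4$. By \eqref{eq:chi}, $E_2$ fails with probability at most $(k+1)e^{-x}\le\alpha/4$. By \eqref{eq:chi} and $2\|v\|\sqrt{2x'}\le\|v\|^2/2+4x'$, the event $E_3$ fails with probability at most $\alpha/2$. We claim that
\begin{equation}\label{eq:T}
T:=t_k\,kd\,(1+2\sqrt y+2y)\le d+C\psi^2 .
\end{equation}
Granting this, suppose that $\kall/\psi$ exceeds a large constant. On $E_2\cap E_3$, every false pair then has $D_{ij}>\max(B,T)$. Hence the $k$ closest pairs are the true ones and $\hat k\le k$. The event $E_1$ gives $\hat k\ge k$, as required.

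To prove \eqref{eq:T}, let $\ell(y)=\max(1-2\sqrt y,e^{-1-2y})$. Each of the events $\{\chi^2_{kd}\le kd\,\ell(y)\}$ and $\{\chi^2_d\ge B\}$ has probability at most $e^{-x}=\alpha_k/2$. Thus $t_k\le B/(kd\,\ell(y))$ and
\[
T\le B\,g(y),\qquad g(y)=(1+2\sqrt y+2y)/\ell(y).
\]
If $y\le8$, then $g(y)\le1+C\sqrt y$. Since $d\sqrt y\le\sqrt{dx}$, we obtain $T\le d+C(\sqrt{dx}+x)$, which suffices.

If $y>8$, then $a\ge x-4k\ge4kd$, so $x\le2a$ and $B\le Ca$. For $k\ge2$, we have $y\le a/(2d)+4$, hence $g(y)\le Ce^{3y}\le C\alpha^{-2/d}$. For $k=1$, we have $T=t_1B$ and
\[
\alpha/16=\prob(\chi^2_d>t_1\tilde\chi^2_d)\le\esp\, e^{(\chi^2_d-t_1\tilde\chi^2_d)/4}=(1/2+t_1/4)^{-d/2},
\]
so $t_1\le C\alpha^{-2/d}$. In both cases $T\le Ca\,\alpha^{-2/d}\le C\psi^2$.
\end{proof}

\subsection{Reduction to an Almost Known Noise Level}\label{sec:pilot}

In Sections~\ref{sec:pilot}--\ref{sec:mid}, $m\to\infty$ and $\eps\in(0,1/10]$ is fixed. ``With high probability'' (w.h.p.) means with probability tending to one along any sequence of admissible parameters, and therefore uniformly.

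Near the sharp threshold, true and false distances overlap. The bulk of the true distances still lies below all false ones, and we use it to estimate $\sigma_0$. Let $w=\sqrt{\log L}$, $\gamma=e^{w/\sqrt d}$, and $D_{(l)}=\infty$ for $l>nm$. Define
\[
\hat l=\min\{l\ge1:D_{(2l+1)}>\gamma D_{(l)}\},\qquad
\tilde\pi=\{(i,j):D_{ij}\le\gamma D_{(\hat l)}\},\qquad
\tilde\sigma^2=\frac1{d|\tilde\pi|}\sum_{(i,j)\in\tilde\pi}D_{ij}.
\]

\begin{lemma}\label{lem:pilot}
Assume that
\begin{equation}\label{eq:gap}
\text{w.h.p., every false pair has }D_{ij}\ge\gamma^2d\,\sigma_0^2 .
\end{equation}
Then $|\tilde\pi|>k^*/2$ w.h.p. If $k^*\le2w$, then $\tilde\pi=\pi^*$ w.h.p. If $k^*>w$, then $\tilde\sigma^2/\sigma_0^2=1+O_{\prob}((wd)^{-1/2})$.
\end{lemma}

The estimators for Theorem~\ref{thm:sharp} all begin as follows. If $|\tilde\pi|\le w$, output $\tilde\pi$. Otherwise, obtain $\log\hat\sigma^2$ by rounding $\log\tilde\sigma^2$ to the nearest multiple of $w^{-1/4}d^{-1/2}$, divide the data by $\hat\sigma$, and apply one of the three rules below.

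Suppose that \eqref{eq:gap} holds. By Lemma~\ref{lem:pilot}, the first branch is w.h.p.\ either correct or not taken, and it is taken w.h.p.\ if $k^*\le w$. If $k^*>w$, then w.h.p.\ $\log\hat\sigma^2$ is one of the two grid points closest to $\log\sigma_0^2$. These two points are deterministic. By a union bound, it is enough to analyse each rule on data from the original model with
\begin{equation}\label{eq:scale}
\sigma_0^2=1+o(d^{-1/2}),
\end{equation}
and to check the scale-invariant condition \eqref{eq:gap}.

The first two rules share a threshold that depends on a number $N\in\{0,\dots,m\}$ of neighbors. Define the nonincreasing function $\beta(N)\in[0,\nu]$ by $m^{\beta(N)}=\min(n,m/N)$. With $\beta=\beta(N)$,
\begin{equation}\label{eq:beta}
m^{-\beta}\le\frac1n+\frac Nm,\qquad N\,m^{-(1+\nu-\beta)}\le\frac1n,\qquad \sqrt\beta+\sqrt{1+\nu-\beta}\le1+\sqrt\nu .
\end{equation}
The last inequality holds because its left side increases in $\beta$ on $[0,(1+\nu)/2]\supset[0,\nu]$.

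\subsection{Matching Map Recovery in Low Dimension}

Let $N_i=|\{j:\|X_i-Y_j\|\le10\sqrt L\}|$. Accept the pair $(i,j)$ if
\[
\|X_i-Y_j\|\le\big(\sqrt{\beta(N_i)}+\eps\big)\sqrt{2L}.
\]

\begin{proposition}\label{prop:low}
Assume \eqref{eq:scale}, $d=o(L)$ and $\kall\ge(1+\sqrt\nu+3\eps)\sqrt{2L}$. Then \eqref{eq:gap} holds, and w.h.p.\ the set of accepted pairs is $\pi^*$.
\end{proposition}

\begin{proof}
Let $\zeta_{ij}=\sigma\xi_i-\sigma'\xi'_j$. Since $\prob(\|\xi\|\ge\sqrt d+t)\le e^{-t^2/2}$, for large $m$ we have
\begin{equation}\label{eq:lowtail}
\prob\big(\|\zeta_{ij}\|\ge(x+\eps)\sqrt{2L}\big)\le m^{-x^2-\eps^2/2},\qquad x\in[0,2].
\end{equation}
Likewise, w.h.p.\ all $\sigma\xi_i$ and $\sigma'\xi_j'$ have norm at most $2\sqrt L$. We bound the probability of an error on this event. Let $N_i^-$ and $N_i^+$ be the numbers of $j$ with $\|\theta_i-\mu_j\|$ at most $6\sqrt L$ and $14\sqrt L$, respectively. They are deterministic, and $N_i^-\le N_i\le N_i^+$ on our event.

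The features of distinct inliers are at least $\sqrt L$ apart. By comparing volumes, a ball of radius $14\sqrt L$ contains at most $29^d=m^{o(1)}$ of them. Thus $\sum_{i\text{ inlier}}N_i^+\le m^{1+o(1)}$. By \eqref{eq:lowtail} and \eqref{eq:beta}, some true pair is rejected with probability at most
\[
\sum_{i\text{ inlier}}m^{-\beta(N_i^+)-\eps^2/2}\le m^{-\eps^2/2}\sum_{i\text{ inlier}}\Big(\frac1n+\frac{N_i^+}m\Big)\to0 .
\]
If a false pair $(i,j)$ is accepted, then $\|X_i-Y_j\|\le2\sqrt L$, so $j$ is counted in $N_i^-$. The triangle inequality and \eqref{eq:beta} also give $\|\zeta_{ij}\|\ge(\sqrt{1+\nu-\beta(N_i^-)}+\eps)\sqrt{2L}$. The total probability of this is at most
\[
\sum_iN_i^-\,m^{-(1+\nu-\beta(N_i^-))-\eps^2/2}\le m^{-\eps^2/2}.
\]
Finally, \eqref{eq:lowtail} with $x=\sqrt{1+\nu}$ shows that w.h.p.\ all false pairs have $D_{ij}\ge\eps^2L$. Considering $d\le w^2$ and $d>w^2$ separately, we get $\gamma^2d\le\max(w^2e^{2w},e^2d)=o(L)$. This proves \eqref{eq:gap}.
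\end{proof}

\subsection{Matching Map Recovery in High Dimension}\label{sec:high}

Let $d/L\to\infty$. Squared distances will be measured in units of $u=2\sqrt{dL}$. We use the following constants, which depend only on $\eps$:
\[
\eta=\frac{\eps^2}{40},\quad R^2=\frac8{\sqrt\eta},\quad\delta=\frac{\eps}{24R},\quad\tau=\frac{\delta^2}8,\quad r=\Big\lceil\frac{50}{\eta\tau^2}\Big\rceil,\quad s=r+r^2 .
\]
Draw a uniformly random orthogonal decomposition of $\mathbb R^d$ into three blocks of dimensions $d_1=d_2=\lfloor\eta d\rfloor$ and $d_3=d-2d_1$, with projections $P_1,P_2,P_3$. Put $P_0=\mathbf I_d$, $d_0=d$ and $\eta_b=\lim d_b/d$. For $b\in\{0,1,2,3\}$, define
\[
\ip{x}{y}_b=\frac{d}{d_bu}\ip{P_bx}{P_by},\qquad|x|_b^2=\ip xx_b,\qquad\Delta^b_{ij}=|X_i-Y_j|_b^2-\frac du .
\]
Each $\Delta^b_{ij}$ estimates $M_{ij}=|\theta_i-\mu_j|_0^2$. For a set $J$ of columns, $\bar Y_J$ and $\bar\mu_J$ denote averages over $J$. For a bipartite graph $H\subset[n]\times[m]$ and a column $j_0$, let $B_H(j_0)$ be the set of columns $j\ne j_0$ that have a common neighbor with $j_0$. The rule has four steps.
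\begin{enumerate}
\item \emph{Screening.} Let $G_0=\{(i,j):\Delta^1_{ij}\le R^2/4\}$.
\item \emph{Probes.} For each $j_0$ with $|B_{G_0}(j_0)|\ge2s$ and each pair $(A,A')$ of disjoint $r$-subsets of $B_{G_0}(j_0)$, choose disjoint $r^2$-subsets $J,J'$ of $B_{G_0}(j_0)\setminus(A\cup A')$ that maximize $\ip{\bar Y_A-\bar Y_{A'}}{\bar Y_J-\bar Y_{J'}}_1$. Call $(J,J')$ a probe.
\item \emph{Pruning.} Let $G$ consist of those $(i,j)\in G_0$ such that $|\ip{X_i-Y_j}{\bar Y_J-\bar Y_{J'}}_2|\le\tau$ for every probe with $j\notin J\cup J'$. Let $\mathcal N_i$ be the set of neighbors of $i$ in $G$, and $N_i=|\mathcal N_i|$.
\item \emph{Decision.} For $(i,j)\in G$ with $N_i\ge4s$, let $I$ and $I'$ consist of the first $s$ and the next $s$ elements of $\mathcal N_i\setminus\{j\}$, and put $Q_{ij}=2\ip{X_i-\bar Y_I}{Y_j-\bar Y_{I'}}_3$. Accept $(i,j)\in G$ if at least one of the following holds:
\begin{itemize}
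\item[(A)] $\Delta^3_{ij}\le\sqrt{\beta(N_i)}+\eps$;
\item[(B)] $N_i\ge4s$, $\ \Delta^3_{ij}\le\sqrt\nu+\eps$ and $Q_{ij}\ge1+3\eps$.
\end{itemize}
\end{enumerate}

\begin{proposition}\label{prop:high}
Assume \eqref{eq:scale}, $d/L\to\infty$ and $\kall^2\ge(1+\sqrt\nu+8\eps)u$. Then \eqref{eq:gap} holds, and w.h.p.\ the set of accepted pairs is $\pi^*$.
\end{proposition}

The proof uses two lemmas, both under \eqref{eq:scale} and $d/L\to\infty$. The first collects deviation bounds.

\begin{lemma}\label{lem:dev}
There is a sequence $\iota\to0$ such that, w.h.p.\ over the decomposition, the following bounds hold for the conditional probabilities. They are uniform in the indices and in $x$ in any bounded subset of $(0,\infty)$.
\begin{itemize}
\item[(i)] $\prob(|\Delta^b_{ij}-M_{ij}|\ge x+\iota M_{ij})\le m^{-\eta_bx^2+o(1)}$.
\item[(ii)] Let $Z_1,\dots,Z_4$ be averages over four disjoint sets of observations, $U=Z_1-Z_2$ and $U'=Z_3-Z_4$. Suppose that the coordinate variances of $U$ and $U'$ have product at most a constant $v$. Suppose also that all features involved form a set of $|\cdot|_0$-diameter at most $4R$; if $\esp U=0$, this is required only of those involved in $U'$. Then
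\[
\prob\big(|\ip U{U'}_b-\ip{\esp U}{\esp U'}_0|\ge x\big)\le m^{-2\eta_bx^2/v+o(1)}.
\]
\end{itemize}
\end{lemma}

We condition on such a decomposition. The three blocks of the data are then independent. The second lemma says that pruning keeps the true pairs and gives each neighborhood a well-defined centre. Step~2 makes this possible: a probe averages $r^2$ columns, but there are only $m^{O(r)}$ probes.

\begin{lemma}\label{lem:graph}
With high probability:
\begin{itemize}
\item[(G1)] $\pi^*\subset G$, and $M_{ij}\le R^2$ for all $(i,j)\in G$;
\item[(G2)] $|\bar\mu_{J_1}-\bar\mu_{J_2}|_0\le\delta$ for all $j_0$ and all disjoint $s$-subsets $J_1,J_2$ of $B_G(j_0)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:high}]
For large $m$, all false pairs have $M_{ij}\ge K:=1+\sqrt\nu+7\eps$. Lemma~\ref{lem:dev}(i), with $b=0$ and $x=\sqrt{1+\nu}+\eps$, shows that w.h.p.\ they all have $D_{ij}\ge d+5\eps u$. Since $\gamma^2d\sigma_0^2=d+O(w\sqrt d)=d+o(u)$, this gives \eqref{eq:gap}.

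Now condition on the first two blocks, which determine $G$, and assume (G1) and (G2).

\emph{Centres.} Let $N_i\ge4s$, and let $J\subset\mathcal N_i$ and $J'\subset\mathcal N_{i'}$ be $s$-sets. If $i$ and $i'$ have a common neighbor $j_0\notin J\cup J'$, then
\begin{equation}\label{eq:centre}
|\bar\mu_J-\bar\mu_{J'}|_0\le2\delta .
\end{equation}
To see this, use (G2) to compare both means with the mean over an $s$-subset of $\mathcal N_i\setminus(J\cup J'\cup\{j_0\})$. When $i'=i$, such a $j_0$ always exists.

For each row with $N_i\ge4s$, fix an $s$-set $J_i\subset\mathcal N_i$ and put
\[
z_i=\bar\mu_{J_i},\qquad q_{ij}=2\ip{\theta_i-z_i}{\mu_j-z_i}_0 .
\]
By (G1), $|\theta_i-z_i|_0\le R$. For $I,I'$ as in Step~4, \eqref{eq:centre} gives
\[
\big|2\ip{\theta_i-\bar\mu_I}{\mu_j-\bar\mu_{I'}}_0-q_{ij}\big|\le2(2\delta\cdot2R+R\cdot2\delta)\le\eps .
\]

\emph{Tails.} The coordinate variances of the two vectors in $Q_{ij}$ add up to at most $\sigma_0^2(1+2/s)$. For large $m$, their product is therefore at most $v=1/(4(1-\eta))$. Moreover, $(1-3\eta)(x+\eps)^2\ge x^2+0.6\,\eps^2$ for $x\in[0,2]$. Lemma~\ref{lem:dev} thus gives, for large $m$, $(i,j)\in G$ and $x\in[0,2]$,
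\begin{align}
\prob(|\Delta^3_{ij}-M_{ij}|\ge x+\eps)&\le m^{-x^2-\eps^2/2},\label{eq:t1}\\
\prob(|Q_{ij}-q_{ij}|\ge x+2\eps)&\le m^{-2x^2-\eps^2}\qquad\text{if }N_i\ge4s.\label{eq:t2}
\end{align}

\emph{False pairs are rejected.} By \eqref{eq:t1} and \eqref{eq:beta}, some false pair of $G$ satisfies (A) with probability at most
\[
\sum_iN_i\,m^{-(1+\nu-\beta(N_i))-\eps^2/2}\le m^{-\eps^2/2}.
\]
For (B), consider rows with $N_i\ge4s$. By \eqref{eq:t2} with $x=1$, w.h.p.\ none of the at most $m^2$ pairs with $q_{ij}\le\eps$ satisfies (B). Each row has fewer than $s$ neighbors with $q_{ij}>\eps$. Indeed, a set $J$ of $s$ such neighbors would give $\eps<2\ip{\theta_i-z_i}{\bar\mu_J-z_i}_0\le4R\delta$, which is false. By \eqref{eq:t1} with $x=1$, the probability that one of these at most $sn$ pairs is false and has $\Delta^3_{ij}\le\sqrt\nu+\eps$ is at most $snm^{-1-\eps^2/2}\to0$.

\emph{True pairs are accepted.} Call an inlier $i$ \emph{ordinary} if $N_i\ge4s$ and $2|\theta_i-z_i|_0^2>K-2\eps$, and \emph{exceptional} otherwise. For ordinary $i$ and $j=\pi^*(i)$, we have $M_{ij}=0$ and $q_{ij}>1+\sqrt\nu+5\eps$. By \eqref{eq:t1} and \eqref{eq:t2} with $x=\sqrt\nu$, all these pairs satisfy (B) w.h.p.

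We next show that the exceptional inliers have total degree $O(m)$. Fix a column $j_0$. Suppose that $t\ge1$ exceptional inliers $i$ satisfy $N_i\ge4s$ and $j_0\in\mathcal N_i\setminus J_i$, and let $z$ be the centre of one of them. By \eqref{eq:centre}, each of them has $|z_i-z|_0\le2\delta$, so
\[
2|\theta_i-z|_0^2\le K-2\eps+8R\delta+8\delta^2\le K-\eps .
\]
Distinct inliers satisfy $|\theta_i-\theta_{i'}|_0^2=M_{i,\pi^*(i')}\ge K$. Summing over pairs, as in the packing bound of \citet{Rankin}, we get
\[
t(t-1)K\le\sum_{i,i'}|\theta_i-\theta_{i'}|_0^2\le2t\sum_i|\theta_i-z|_0^2\le t^2(K-\eps).
\]
Hence $t\le K/\eps$. Since $|\mathcal N_i\setminus J_i|\ge N_i/2$ when $N_i\ge4s$, summing over $j_0$ yields
\[
\sum_{i\text{ exceptional}}N_i\le4sn+2mK/\eps=O(m).
\]
By \eqref{eq:t1} and \eqref{eq:beta}, the true pair of some exceptional inlier violates (A) with probability at most
\[
\sum_{i\text{ exceptional}}m^{-\beta(N_i)-\eps^2/2}\le m^{-\eps^2/2}\sum_{i\text{ exceptional}}\Big(\frac1n+\frac{N_i}m\Big)\to0.\qedhere
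\]
\end{proof}

\subsection{Matching Map Recovery in Logarithmic Dimension}\label{sec:mid}

Let $d\asymp L$. Fix $t\in(0,\eps/2]$ such that $4td\le\eps L$, and accept $(i,j)$ if $\|X_i-Y_j\|\le(1+t)\rho_n$.

\begin{proposition}\label{prop:mid}
Assume \eqref{eq:scale}, $d\asymp L$ and $\kall\ge(1+\eps)(\Lambda+\eps)\kappa_0$. Then \eqref{eq:gap} holds, and w.h.p.\ the set of accepted pairs is $\pi^*$.
\end{proposition}

\begin{proof}
Let $\Phi$ be the standard normal distribution function and $a_n=\Phi^{-1}(1-1/n)=\sqrt{2\log n}+O(1)$. Note that $a_n\ge0$ and $\rho_n^2\ge\rho_2^2=d+O(\sqrt d)$. For large $m$, the threshold divided by $\sigma_0$ lies between $(1+t/2)\rho_n$ and $(1+2t)\rho_n$. By the Gaussian isoperimetric inequality, a true pair is rejected with probability at most
\[
1-\Phi(a_n+t\rho_n/2)\le e^{-t^2\rho_n^2/8}/n=o(1/n).
\]

The inequality of \citet{Ehrhard} states that $A\mapsto\Phi^{-1}(\prob(\xi\in A))$ is concave under Minkowski combinations of convex sets. Hence the even function $f(\kappa)=\Phi^{-1}(\prob(\|\xi+\kappa e_1\|\le\rho_n))$ is concave, and so nonincreasing on $[0,\infty)$. As $f(0)=a_n$ and $f(\kappa_0)=-a_m$,
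\[
f\big((\Lambda+\eps)\kappa_0\big)\le a_n-(\Lambda+\eps)(a_n+a_m)\le-\big(\sqrt{1+\nu}+\eps-o(1)\big)\sqrt{2L}.
\]
Dilating a set by $1+2t$ multiplies its Gaussian measure by at most $(1+2t)^d\le m^{\eps/2}$. A false pair is therefore accepted with probability at most
\[
m^{\eps/2}\,\Phi\big(f(\kall/(1+2t))\big)\le m^{-1-\nu-\eps/2}=o\big(1/(nm)\big).
\]
A union bound gives exact recovery. Since $\gamma\to1$, it also gives \eqref{eq:gap}.
\end{proof}

\subsection{Lower Bounds}\label{sec:lower}

Apart from the cost of adaptation, all our lower bounds come from one lemma.

\begin{lemma}\label{lem:bayes}
Let $\alpha\le1/8$. If, for some $\rho>0$,
\[
p_1:=\prob(\|\xi\|>\rho)\ge6\alpha/n\quad\text{and}\quad p_0:=\prob(\|\xi+\kappa e_1\|\le\rho)\ge6\alpha/m,
\]
then $\kappa^*\ge\kappa$. If moreover $p_0\ge6\alpha/n$, the same bound holds when $(\sigma,\sigma')$ is any given, known pair.
\end{lemma}

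\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rate}]
\emph{The first two terms.} Take $\rho=\rho_2$, so that $p_1=1/2\ge6\alpha/n$. By rotation invariance, $p_0$ is unchanged if $\kappa e_1$ is replaced by $\kappa S/\sqrt d$, with $S$ uniform on $\{\pm1\}^d$. The Kullback--Leibler divergence $\mathrm{KL}(\xi\,\|\,\xi+\kappa S/\sqrt d)$ equals
\[
\kappa^2/2-d\,\esp\log\cosh\big(\kappa\ip{\xi}{e_1}/\sqrt d\big)\le\min\big(\kappa^2/2,\ \kappa^4/(4d)\big),
\]
because $\log\cosh z\ge\max(0,z^2/2-z^4/12)$. By data processing,
\[
-\log\big(4p_0(1-p_0)\big)\le\min\big(\kappa^2,\ \kappa^4/(2d)\big).
\]
Let $p=6\alpha/m\le3/8$ and $x=-\log(4p(1-p))\ge c\log(m/\alpha)$. For $\kappa^2=\max(x,\sqrt{2dx})$, the last display gives $p_0\ge p$. Lemma~\ref{lem:bayes} then yields
\[
\kappa^*\ge c\big\{(d\log(m/\alpha))^{1/4}+(\log(m/\alpha))^{1/2}\big\}.
\]
This completes the proof if $A:=\alpha^{-1/d}<100$.

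\emph{The third term.} Let $A\ge100$ and put
\[
\varsigma=\frac{10}{A\sqrt{\log A}}\le\frac12,\qquad\kappa=\frac{\sqrt d}{4\varsigma}=\frac{A\sqrt{\log(1/\alpha)}}{40}.
\]
We compare two inliers in strong noise with one inlier in weak noise. Under $\prob_2$, let $\sigma=\sigma'=1$, $\theta_1=\mu_1$ and $\theta_2=\mu_2$, with all other distances between features very large. Under the mixture $\prob_1$, let $\sigma=\sigma'=\varsigma$. Add a common $\mathcal N(0,\frac{1-\varsigma^2}2\mathbf I_d)$ vector to $\theta_1$ and $\mu_1$, and independent $\mathcal N(0,(1-\varsigma^2)\mathbf I_d)$ vectors to all other features. The only true pair is now $(1,1)$.

Let $E=\{\kall\ge\kappa\}$. As the large distances tend to infinity, $\prob_1(E)$ tends to
\[
\prob\big((1-\varsigma^2)\chi^2_d\ge d/16\big)\ge1-(e/12)^{d/2}>1/2 .
\]
We may thus assume $\prob_1(E)\ge1/2$, and $\kall\ge\kappa$ under $\prob_2$.

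Let $W=(X_1-Y_1)/\sqrt2$, and let $Z$ consist of $X_1+Y_1$ and the other observations. The law of $Z$ is the same in both models. Under $\prob_2$, $W$ is independent of $Z$ and has the $\mathcal N(0,\mathbf I_d)$ density $\phi_1$. Under $\prob_1$, $W$ is independent of $(Z,E)$ and has the $\mathcal N(0,\varsigma^2\mathbf I_d)$ density $\phi_\varsigma$. Since the two matching maps differ, every estimator satisfies
\[
\prob_2(\hat\pi\ne\pi^*)+\prob_1(\hat\pi\ne\pi^*,\,E)\ge\prob_1(E)\int\min(\phi_1,\phi_\varsigma).
\]
On the cube $[-10/A,10/A]^d$, we have $\phi_\varsigma/\phi_1\ge(\varsigma\sqrt A)^{-d}\ge1$. This cube has $\phi_1$-measure at least $(7/A)^d\ge7\alpha$. The right side above therefore exceeds $2\alpha$, which proves $\kappa^*\ge\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Since $6\alpha\le1$, Lemma~\ref{lem:bayes} with $\rho=\rho_n$ gives $\kappa^*\ge\kappa_0$. By passing to subsequences, we may assume that $\nu$ converges and that $d/L$ converges in $[0,\infty]$. Section~\ref{sec:pilot} and Propositions~\ref{prop:low}--\ref{prop:mid} give the upper bounds on $\kappa^*$ in the three cases. It remains to bound $\kappa_0$ from below in (a) and (b). Then (c) follows in these two cases as well, since $\Lambda\ge1$.

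(a) For $W=\|\xi+v\|^2$, we have $\log\esp\, e^{t(W-\esp W)}=\frac12t^2\operatorname{Var}(W)(1+O(t))$ as $t\to0$, uniformly in $v$ and $d$. Here $\operatorname{Var}(W)=2d+4\|v\|^2$. When $d/L\to\infty$, the G\"artner--Ellis theorem \citep[Theorem~2.3.6]{DZ} gives, for each $x>0$ and each sign,
\begin{equation}\label{eq:mdp}
\prob\big(\pm(W-\esp W)>x\sqrt{2L\operatorname{Var}(W)}\big)=m^{-x^2+o(1)}.
\end{equation}
Together with $\rho_n^2\ge\rho_2^2=d+O(\sqrt d)$, this shows that $\rho_n^2=d+(\sqrt\nu+o(1))u$. For $\kappa^2=(1+\sqrt\nu-\eps)u$, it then gives $\prob(\|\xi+\kappa e_1\|\le\rho_n)=m^{-(1-\eps)^2+o(1)}>1/m$. Hence $\kappa_0\ge\kappa$ for large $m$.

(b) By symmetry of the ball, $\prob(\|\xi+v\|\le\rho_2)\ge\frac12e^{-\|v\|^2/2}$ for all $v$. The triangle inequality then gives
\[
1/m=\prob(\|\xi+\kappa_0e_1\|\le\rho_n)\ge\tfrac12\exp\big\{-\tfrac12(\kappa_0-\rho_n+\rho_2)_+^2\big\}.
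\]
For $m>2$, it follows that $\kappa_0\ge\rho_n-\rho_2+\sqrt{2\log(m/2)}$. We conclude by noting that $\rho_n\ge\sqrt{2\log n}-O(1)$ and $\rho_2\le\sqrt{2d}=o(\sqrt L)$.

The running times are given in the next section.
\end{proof}

\section{COMPUTATIONAL ASPECTS}

The estimator $\hat\pi^{\rm seq}$ computes and sorts $nm$ distances, which takes $O(nm(d+\log m))$ operations. The numbers $kt_k$ are quantiles of $F$ distributions, and no flow problem has to be solved. The same cost covers the noise estimate and the rules of Propositions~\ref{prop:low} and~\ref{prop:mid}.

In Section~\ref{sec:high}, each of the at most $m^{2r+1}$ probes is found by sorting the values $\ip{\bar Y_A-\bar Y_{A'}}{Y_j}_1$. The total cost is $m^{O(r)}\operatorname{poly}(d)$, with $r$ polynomial in $1/\eps$. This is polynomial for fixed $\eps$, but the exponent is far too large for practical use.

\section{CONCLUSION AND DISCUSSION}

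When neither the number of inliers nor the noise level is known, the minimax separation distance has order $\psi$ in every dimension. The extra term in $\psi$ matters only when $d$ is smaller than $\log(1/\alpha)$. At a fixed confidence level, the asymptotic threshold is the number $\kappa_0$ of \eqref{eq:k0}, except possibly when $d\asymp\log n\asymp\log m$. Reaching it requires more than a common cutoff on pairwise distances.

We have not found the sharp constant in that remaining regime, where our bounds differ by a factor of at most $(1+\sqrt2)/2$. Also, when $\log n/\log m$ stays away from one, our constant is the worst case over the ratio $\sigma/\sigma'$, and it may be smaller for a given ratio. Finally, a practical estimator with the optimal high-dimensional constant remains to be found.

\begin{thebibliography}{99}
\bibitem[Andoni and Razenshteyn(2015)]{AR} A.~Andoni and I.~Razenshteyn. Optimal data-dependent hashing for approximate near neighbors. In \emph{STOC}, 2015.
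\bibitem[Birg\'e(2001)]{Birge} L.~Birg\'e. An alternative point of view on Lepski's method. In \emph{State of the Art in Probability and Statistics}, IMS Lecture Notes 36, 2001.
\bibitem[Butucea et~al.(2018)]{BNST} C.~Butucea, M.~Ndaoud, N.~Stepanova, and A.~Tsybakov. Variable selection with Hamming loss. \emph{Ann. Statist.}, 46, 2018.
\bibitem[Butucea et~al.(2023)]{BMNT} C.~Butucea, E.~Mammen, M.~Ndaoud, and A.~Tsybakov. Variable selection, monotone likelihood ratio and group sparsity. \emph{Ann. Statist.}, 51, 2023.
\bibitem[Cochran(1941)]{Cochran} W.~G. Cochran. The distribution of the largest of a set of estimated variances as a fraction of their total. \emph{Ann. Eugenics}, 11, 1941.
\bibitem[Collier and Dalalyan(2016)]{CD} O.~Collier and A.~Dalalyan. Minimax rates in permutation estimation for feature matching. \emph{J. Mach. Learn. Res.}, 17(6):1--31, 2016.
\bibitem[Conneau et~al.(2018)]{Conneau} A.~Conneau, G.~Lample, M.~Ranzato, L.~Denoyer, and H.~J\'egou. Word translation without parallel data. In \emph{ICLR}, 2018.
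\bibitem[Dembo and Zeitouni(1998)]{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}. Springer, second edition, 1998.
\bibitem[Ehrhard(1983)]{Ehrhard} A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math. Scand.}, 53, 1983.
\bibitem[Even et~al.(2025)]{EGV} B.~Even, C.~Giraud, and N.~Verzelen. Computational barriers for permutation-based problems, and cumulants of weakly dependent random variables. arXiv:2507.07946, 2025.
\bibitem[Galstyan et~al.(2022)]{GMD} T.~Galstyan, A.~Minasyan, and A.~Dalalyan. Optimal detection of the feature matching map in presence of noise and outliers. \emph{Electron. J. Statist.}, 16(2):5720--5750, 2022.
\bibitem[Galstyan et~al.(2026)]{GKM} T.~Galstyan, A.~Karagulyan, and A.~Minasyan. Exact permutation recovery under unknown scalar affine transformation. arXiv:2607.08628, 2026.
\bibitem[Hadi(1992)]{Hadi} A.~S. Hadi. Identifying multiple outliers in multivariate data. \emph{J. Roy. Statist. Soc. B}, 54, 1992.
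\bibitem[Kunisky and Niles-Weed(2022)]{KNW} D.~Kunisky and J.~Niles-Weed. Strong recovery of geometric planted matchings. In \emph{SODA}, 2022.
\bibitem[Minasyan et~al.(2023)]{MGHD} A.~Minasyan, T.~Galstyan, S.~Hunanyan, and A.~Dalalyan. Matching map recovery with an unknown number of outliers. In \emph{AISTATS}, 2023. arXiv:2210.13354.
\bibitem[Rankin(1955)]{Rankin} R.~A. Rankin. The closest packing of spherical caps in $n$ dimensions. \emph{Proc. Glasgow Math. Assoc.}, 2, 1955.
\bibitem[Wang et~al.(2022)]{WWXY} H.~Wang, Y.~Wu, J.~Xu, and I.~Yolou. Random graph matching in geometric models: the case of complete graphs. In \emph{COLT}, 2022.
\bibitem[Wee et~al.(2026)]{WYFM} T.~L.~H. Wee, K.~Y. Yang, Z.~Fan, and C.~Mao. Geometric planted matchings in high dimensions: the power of multiple views. arXiv:2607.09026, 2026.
\end{thebibliography}

\appendix

\section{Proofs of Lemmas from Section~\ref{sec:proofs}}\label{app:lemmas}

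\begin{proof}[Proof of Lemma~\ref{lem:order}]
Let $W_1,\dots,W_{l+1}$ be independent $\chi^2_d$ variables with sum $\Sigma$, and let $H=\max_iW_i/\Sigma$. As the $W_i$ are gamma variables with a common scale, $H$ is independent of $\Sigma$. Condition on $V_{(l+2)}=v$, with $v=\infty$ if $l+1=k$. Then $(V_{(1)},\dots,V_{(l+1)})$ has the law of the ordered $W_i$ given $H\Sigma\le v$, and the event of the lemma becomes $\{H>t/(1+t)\}$. The condition $H\Sigma\le v$ reweights the law of $H$ by the nonincreasing function $h\mapsto\prob(\Sigma\le v/h)$, so it cannot increase the probability of this event. Without the condition, a union bound over the index of the maximum gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pilot}]
Take $\sigma_0=1$ and $k=k^*$. Let $V_1,\dots,V_k$ be the values of $D_{ij}$ on the true pairs, and let $S_l=\sqrt d\log(V_l/d)$ have distribution function $F$. The density of $\log V_l$ is proportional to $\exp(dz/2-e^z/2)$, which is log-concave. Hence $F$ is log-concave. By the central limit theorem, the laws of $S_l$ for $d\ge1$ form a tight family.

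By tightness and Markov's inequality, w.h.p.\ $S_{(l_0)}<w$ for $l_0=\lceil k/2\rceil$; that is, $V_{(l_0)}<\gamma d$. On the event in \eqref{eq:gap}, it follows that $D_{(l)}=V_{(l)}$ for $l\le l_0$. Since $2l_0+1>k$, we also have $D_{(2l_0+1)}\ge\gamma^2d$. Therefore $\hat l\le l_0$ and $\tilde\pi\subset\pi^*$.

Let $\lambda=F(w/2)/F(-w/2)$, which tends to infinity. Log-concavity gives $F(z+w)\ge\lambda F(z)$ for $z\le-w/2$. Represent the uniform order statistics as $F(S_{(l)})=\Gamma_l/\Gamma_{k+1}$, where the $\Gamma_l$ are partial sums of an infinite sequence of independent standard exponentials. By the law of large numbers, $\sup_l\Gamma_{2l+1}/\Gamma_l$ is almost surely finite, so it is below $\lambda$ w.h.p. On that event, $S_{(l)}\le-w/2$ implies
\[
\Gamma_{2l+1}/\Gamma_{k+1}<\lambda F(S_{(l)})\le F(S_{(l)}+w)\le1 .
\]
Then $2l+1\le k$ and $D_{(2l+1)}\le V_{(2l+1)}<\gamma V_{(l)}$, so $l\ne\hat l$. Thus w.h.p.\ $S_{(\hat l)}>-w/2$, and $\tilde\pi$ contains every true pair with $V_l\le\gamma^{1/2}d$.

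Let $k'$ be the number of $l$ with $V_l>\gamma^{1/2}d$. Since $\gamma^{1/2}d\ge d+w\sqrt d/2$, Chebyshev's inequality gives $\esp k'\le8k/w^2$. The first two claims follow by Markov's inequality. For the third, the variables $Z_l=(V_l-d)/\sqrt{2d}$ have mean zero and variance one. By the Cauchy--Schwarz inequality, w.h.p.
\[
\sqrt{d/2}\,|\tilde\sigma^2-1|\le\frac2k\Big(\Big|\sum_{l\le k}Z_l\Big|+\Big(k'\sum_{l\le k}Z_l^2\Big)^{1/2}\Big)=O_{\prob}(k^{-1/2}+w^{-1}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
We treat separately the terms of degree zero, one and two in the noise.

For a fixed $y\ne0$, the ratio $|y|_b^2/|y|_0^2$ has the law of $(\chi^2_{d_b}/d_b)/(\chi^2_d/d)$, where the first variable is a partial sum of the second. By \eqref{eq:chi} and a union bound, w.h.p.\ it is $1+O(\sqrt{L/d})$ for all differences $y$ of two features. This is the Johnson--Lindenstrauss lemma. Fix such a decomposition. The identity
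\[
2\ip{y_1-y_2}{y_3-y_4}=\|y_1-y_4\|^2+\|y_2-y_3\|^2-\|y_1-y_3\|^2-\|y_2-y_4\|^2
\]
and bilinearity show that, in (ii), $\ip{\esp U}{\esp U'}_b=\ip{\esp U}{\esp U'}_0+o(1)$. Also, $|\esp U|_b$ and $|\esp U'|_b$ are bounded.

If $\zeta\sim\mathcal N(0,a\mathbf I_d)$ with $a=O(1)$, then $\ip y\zeta_b$ is Gaussian with variance $O(|y|_b^2/u)$. Since $u/L\to\infty$, its absolute value is at most $(L/u)^{1/4}(1+|y|_b^2)$, except with a probability smaller than any power of $1/m$. This handles the linear terms.

In (i), the remaining term is
\[
\frac{d\sigma_0^2}{d_bu}\chi^2_{d_b}-\frac du=\frac{1+o(1)}{\eta_bu}\,(\chi^2_{d_b}-d_b)+o(1),
\]
by \eqref{eq:scale}. As $u=o(d)$, \eqref{eq:chi} bounds its tail at $x-o(1)$ by $2\exp\{-(\eta_bux)^2/(4d_b)+o(L)\}=m^{-\eta_bx^2+o(1)}$.

In (ii), the remaining term is a multiple of $\ip{\zeta}{\zeta'}$, where $\zeta,\zeta'$ are independent standard Gaussian vectors in $\mathbb R^{d_b}$. The factor is at most $(1+o(1))\sqrt v/(\eta_bu)$. Since $\esp\, e^{t\ip\zeta{\zeta'}}=(1-t^2)^{-d_b/2}$, Chernoff's bound gives the tail $2\exp\{-(\eta_bux)^2/(2vd_b)+o(L)\}=m^{-2\eta_bx^2/v+o(1)}$.
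\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:graph}]
Lemma~\ref{lem:dev}(i), with $b=1$ and $x=R^2/4$, has failure probability $m^{-4+o(1)}$ for each pair. Hence w.h.p.\ $\pi^*\subset G_0$ and $M_{ij}\le R^2$ on $G_0$. The features of each $B_{G_0}(j_0)$ then have diameter at most $4R$.

There are at most $m^{2r+1}$ probes, and they are independent of the second block. Apply Lemma~\ref{lem:dev}(ii) with $\esp U=0$ and $v=3/r^2$. A given probe removes a given true pair with probability at most $m^{-2\eta\tau^2r^2/3+o(1)}\le m^{-33r+o(1)}$. A union bound proves (G1).

Now consider all quadruples of disjoint column sets $A,A',J,J'$ of sizes $r,r,r^2,r^2$ whose features have diameter at most $4R$. This family is deterministic and has at most $m^{4r^2}$ members. Lemma~\ref{lem:dev}(ii), with $v=5/r^3$ and $x=\tau$, has failure probability at most $m^{-20r^2+o(1)}$. Hence w.h.p., for all these quadruples and $b\in\{1,2\}$,
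\begin{equation}\label{eq:unif}
\big|\ip{\bar Y_A-\bar Y_{A'}}{\bar Y_J-\bar Y_{J'}}_b-\ip{\bar\mu_A-\bar\mu_{A'}}{\bar\mu_J-\bar\mu_{J'}}_0\big|\le\tau .
\end{equation}

Let $J_1,J_2$ be disjoint $s$-subsets of $B_G(j_0)\subset B_{G_0}(j_0)$, and let $h=\bar\mu_{J_1}-\bar\mu_{J_2}$. Let $A$ consist of the $r$ elements of $J_1$ with the largest $\ip{\mu_j}h_0$, and $A'$ of the $r$ elements of $J_2$ with the smallest. Put $g=\bar\mu_A-\bar\mu_{A'}$ and $h'=\bar\mu_{J_1\setminus A}-\bar\mu_{J_2\setminus A'}$. Then
\[
\ip gh_0\ge|h|_0^2,\qquad h=\frac{g+rh'}{1+r},\qquad|g|_0\le4R .
\]
Let $(J,J')$ be the probe of $(j_0,A,A')$. Each $j\in A\cup A'$ is joined to $j_0$ by a path of two edges of $G$, and neither $j$ nor $j_0$ lies in $J\cup J'$. By Step~3, $|\ip{Y_j-Y_{j_0}}{\bar Y_J-\bar Y_{J'}}_2|\le2\tau$. Averaging over $A$ and $A'$ gives $\ip{\bar Y_A-\bar Y_{A'}}{\bar Y_J-\bar Y_{J'}}_2\le4\tau$. The pair $(J_1\setminus A,J_2\setminus A')$ was a candidate in the maximization of Step~2. Using \eqref{eq:unif} three times, we obtain
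\[
\ip g{h'}_0\le\ip{\bar Y_A-\bar Y_{A'}}{\bar Y_J-\bar Y_{J'}}_1+\tau\le\ip{\bar Y_A-\bar Y_{A'}}{\bar Y_J-\bar Y_{J'}}_2+3\tau\le7\tau .
\]
As $16R^2\le r\tau$, it follows that $|h|_0^2\le(16R^2+7r\tau)/(1+r)\le8\tau=\delta^2$. This is (G2).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bayes}]
We may assume $\kappa>0$. Let $\sigma'=1$, $N=n-1$ and $g=\lfloor(m-1)/N\rfloor$. Then $N\ge n/2$ and $Ng\ge\max(N,m-N)\ge m/2$. Fix $\theta_1,\dots,\theta_n$ at mutual distances at least $2\kappa$, and let $\mu_m=\theta_n$, so that $k^*\ge1$. Give each row $i\le N$ its own group of $g$ columns in $[m-1]$, and put the remaining features at fixed distant points.

The prior is independent across groups. In group $i$, draw the $g$ features independently and uniformly on the sphere of radius $\kappa$ about $\theta_i$. Then, with probability $1/2$, replace a uniformly chosen one by $\theta_i$. We always have $\kall\ge\kappa/\sigma_0$.

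The $X_i$ carry no information, and the posterior factorizes over the groups. The density of $Y_j-\theta_i$ for a feature on the sphere, divided by its density for a feature at the centre, is $e^{-\kappa^2/2}\,\esp\cosh(\kappa\|y\|U_1)$, where $U$ is uniform on the unit sphere. This increases with $\|y\|$. So, for some $\rho_B\ge0$, the Bayes rule matches $i$ to the $Y_j$ of its group closest to $\theta_i$ if that distance is at most $\rho_B$, and leaves $i$ unmatched otherwise.

If $\rho_B\le\rho$, this rule fails when the group contains a match at distance more than $\rho$. If $\rho_B>\rho$, it fails when the group contains no match and some distance is at most $\rho$. Its success probability in one group is thus at most $(1+z)/2$, with $z=1-p_1$ or $z=(1-p_0)^g$. In both cases $z^N\le e^{-3\alpha}$. By convexity, its overall success probability is at most
\[
\Big(\frac{1+z}2\Big)^N\le\frac{1+z^N}2\le\frac{1+e^{-3\alpha}}2<1-\alpha .
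\]
Hence $\kappa^*\ge\kappa/\sqrt{1+\sigma^2}$, and we let $\sigma\to0$.

For the second claim, scale so that $\sigma_0=1$ and take $g=1$. For fixed distant points $y_i$, let $\theta_i=y_i-\sigma^2v_i$ and $\mu_i=y_i+\sigma'^2v_i$. Here $v_n=0$, and each other $v_i$ is either zero or uniform on the sphere of radius $\kappa$, with equal probabilities. The vector $\sigma'^2X_i+\sigma^2Y_i$ is independent of $(v_i,Y_i-X_i)$, and $Y_i-X_i\sim\mathcal N(v_i,\mathbf I_d)$ given $v_i$. The argument above applies to these differences, with $m$ replaced by $n$.
\end{proof}

\section{Proof of Proposition~\ref{prop:lss}}\label{app:lss}

Throughout, $\sigma_0=1$ and $L=\log n$.

(i) Take $\lfloor n/2\rfloor$ inliers, far from each other and from the origin. Put all other $\theta_i$ at $0$ and all other $\mu_j$ at $\kappa e_1$, and call these observations outliers. It suffices to show that w.h.p.\ some pair of outliers is closer than some true pair. Exchanging these two pairs lowers the sum of squares, and no cutoff separates them correctly.

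Let $d=o(L)$ and $\sigma^2=\sigma'^2=1/2$. The largest distance in a true pair is $(\sqrt2+o_{\prob}(1))\sqrt L$. Take the outlier $X_i$ with the largest first coordinate and the outlier $Y_j$ with the smallest. Their other coordinates contribute $O_{\prob}(\sqrt d)$, so their distance is $\kappa-2\sqrt L+o_{\prob}(\sqrt L)=(\sqrt2-\eps+o_{\prob}(1))\sqrt L$.

Let $d/L\to\infty$, $\sigma^2=p=1/\sqrt2$ and $\sigma'^2=q=1-p$. By \eqref{eq:mdp}, the extremes of about $n/2$ independent copies of a scaled noncentral $\chi^2_d$ variable lie $(1+o_{\prob}(1))\sqrt{2L}$ standard deviations from the mean. The largest $D_{ij}$ on a true pair is thus $d+(1+o_{\prob}(1))u$. The outlier $X_i$ closest to $\kappa e_1$ satisfies
\[
\|X_i-\kappa e_1\|^2=pd+\kappa^2-(p+o_{\prob}(1))u .
\]
Given this $X_i$, the $D_{ij}$ for outliers $Y_j$ are i.i.d. Their mean is $\|X_i-\kappa e_1\|^2+qd$ and their variance is $2q^2d+4q\|X_i-\kappa e_1\|^2=2(1-p^2+o_{\prob}(1))d$. Their minimum is therefore
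\[
d+\kappa^2-\big(p+\sqrt{1-p^2}+o_{\prob}(1)\big)u=d+\big(1-\eps/2+o_{\prob}(1)\big)u .
\]

(ii) Let $\pi^*$ be the identity, $\kappa^2=(2+\eps)\sqrt{dL}$ and $t=\kappa^2/d\to0$. Suppose that another permutation does at least as well as $\pi^*$. Then one of its cycles, of length $\ell\ge2$, satisfies $\operatorname{tr}(\mathbf X^\top A\mathbf Y)\le0$. Here $\mathbf X,\mathbf Y\in\mathbb R^{\ell\times d}$ list the observations along the cycle, and $A$ is the identity minus the cyclic shift. The matrix $H=A+A^\top=A^\top A=AA^\top$ has trace $2\ell$ and norm at most $4$.

Consider one column $x$ of $\mathbf X$ and the corresponding column $y$ of $\mathbf Y$, with common mean $\vartheta\in\mathbb R^\ell$. Integrating first in $x$ and then in $y$ gives
\begin{align*}
\esp\, e^{-tx^\top Ay}&=\esp\exp\big\{-t\vartheta^\top Ay+\tfrac12t^2\sigma^2y^\top Hy\big\}\\
&=\det(\mathbf I_\ell-t^2\sigma^2\sigma'^2H)^{-1/2}\exp\big\{-\tfrac t2(1+O(t))\,\vartheta^\top H\vartheta\big\},
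\end{align*}
uniformly in $\ell$. The sum of $\vartheta^\top H\vartheta=\|A\vartheta\|^2$ over the $d$ columns is at least $\ell\kappa^2$, and $\sigma^2\sigma'^2\le1/4$. The cycle therefore has probability at most
\[
\exp\big\{(1+o(1))\ell dt^2/4-(1-o(1))\ell t\kappa^2/2\big\}=n^{-\ell((1+\eps/2)^2-o(1))}.
\]
There are at most $n^\ell$ cycles of length $\ell$, and the sum over $\ell\ge2$ tends to zero. \qed

\end{document}
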